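\documentclass[12pt, a4paper]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[a4paper, margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Long paths outside two perfect matchings]
{Long paths outside two perfect matchings\\
of a $3$-connected cubic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Mazzuoccolo predicts that every bridgeless cubic
graph has two perfect matchings whose removal leaves only paths
on two or three vertices. The known counterexample depends on
$2$-edge-cuts. For $3$-connected cubic graphs, Kardo\v s,
M\'a\v cajov\'a, and Zerafa proved in 2025 that two perfect
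matchings can always be removed so that only paths remain, which
leaves open how short these paths can be made. We show that
their length cannot be bounded at all. There are $3$-connected
cubic graphs of arbitrarily large order $n$ in which the removal
of any two perfect matchings leaves a path with more than $n/18$
vertices. The smallest of them is a counterexample to the
conjecture on $66$ vertices. Furthermore, it is NP-hard to
distinguish the $3$-connected cubic graphs that satisfy the
conjecture from those in which a path with more than
$n^{1-\varepsilon}$ vertices is unavoidable. Our lower bound is
optimal up to a constant factor, because components with more
than $n/5+2$ vertices can always be avoided.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In 2013, Mazzuoccolo \cite{Mazz} asked how simple a
bridgeless cubic graph $G$ can be made by deleting the edges of
two perfect matchings $M_1$ and $M_2$. We call the spanning
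subgraph $G-(M_1\cup M_2)$ the \emph{residue} of the pair
$(M_1,M_2)$. If $G$ is $3$-edge-colourable, then two colour
classes leave the third one as their residue. In any other cubic
graph every two perfect matchings intersect, and every residue
has a component with at least three vertices.

Mazzuoccolo proposed three conjectures of increasing strength,
which we quote in the form given in \cite{KMZ2}. They state that
every bridgeless cubic graph has two perfect matchings whose
residue is
\begin{enumerate}[(A)]
\item bipartite;
\item acyclic;
\item a union of disjoint paths, each with two or three
    vertices.
\end{enumerate}
Conjecture~(A) is a consequence of the conjectures of Berge and
Fulkerson \cite{F} and of Fan and Raspaud \cite{FR}.
Conjecture~(C) says that the intersection of two perfect
matchings can always be made an induced matching. H\"agglund
confirmed it by computer for all nontrivial snarks of order at
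most $34$, see \cite{Mazz,KMZ2}.

The first two conjectures are now well understood. Kardo\v s,
M\'a\v cajov\'a, and Zerafa \cite{KMZ1} proved~(A). Jin,
Mazzuoccolo, and Steffen \cite{JMS} disproved~(B), and with
it~(C), by inserting a copy of $K_4$ into every edge of the
Petersen graph. Since their example has many $2$-edge-cuts, they
asked whether higher connectivity would repair the statement.
For~(B) it does: Kardo\v s, M\'a\v cajov\'a, and Zerafa
\cite{KMZ2} showed that every $3$-connected cubic graph has two
perfect matchings with acyclic residue. Their theorem gives no
information about the length of the paths that remain, and the
same question for~(C) has stayed open. To our knowledge, no
$3$-connected cubic graph was known in which a path on four
vertices is unavoidable.

In this paper we settle the $3$-connected case of (C) with two
results.

\medskip

The first shows that the conjecture is false, and that it
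remains false if three is replaced with any constant, or even
with any sublinear function of the order.

\begin{theorem}\label{thm:1}
For every integer $k\ge 1$ there exists a $3$-connected cubic
graph of order $36k+30$ in which the residue of every pair of
perfect matchings contains a path on $2k+2$ vertices.
\end{theorem}

The second shows that, unless $\mathrm{P}=\mathrm{NP}$, the
conjecture cannot be rescued by listing an efficiently
recognisable family of all its exceptions.

\begin{theorem}\label{thm:2}
Let $0<\varepsilon<1$. It is NP-hard to distinguish between the
following two cases for a $3$-connected cubic graph of order
$n$.
\begin{enumerate}[{\rm (i)}]
\item The residue of some pair of perfect matchings consists of
    paths with two or three vertices.
\item The residue of every pair of perfect matchings contains a
    path with more than $\max\{3,n^{1-\varepsilon}\}$ vertices.
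\end{enumerate}
\end{theorem}

The path in Theorem~\ref{thm:1} has more than $n/18$ vertices,
where $n$ is the order of the graph. Only the constant can be
improved, since every bridgeless cubic graph has a residue whose
components have at most $n/5+2$ vertices
(Proposition~\ref{prop:upper}). All our examples have
cycle-separating $3$-edge-cuts, and we do not decide (C) for
cyclically $4$-edge-connected graphs.

\medskip

The construction of \cite{JMS} works because a perfect matching
contains both edges of a $2$-edge-cut or neither, and so passes
to a perfect matching of the Petersen graph. With $3$-edge-cuts
this fails, as a perfect matching may contain the whole cut. We
therefore have to work with joins of the Petersen graph. These
can be controlled because the Petersen graph is only three edges
away from being bipartite, and a count across the bipartition
tells how many of the three edges a join contains. A count of
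this kind was used by Karab\'a\v s, M\'a\v cajov\'a, Nedela, and
\v Skoviera \cite[Proposition~4.3]{KMNS} for perfect matchings
of cubic graphs two edges away from being bipartite. We combine
it with the rigidity of perfect matchings in ladders, observed
in \cite[Section~2]{KMZ2}. The outcome is
Theorem~\ref{thm:forcing}, which provides an edge that must be
covered by every pair of perfect matchings with no long path in
its residue. Too many such edges at one vertex then give a
contradiction, much as in Rizzi's construction of regular graphs
without two disjoint perfect matchings~\cite{R}.

\medskip

Section~\ref{sec:prelim} fixes the terminology and states the
known results that we use. Section~\ref{sec:residue} contains
basic facts about residues, including the linear upper bound.
The common ingredients of both proofs are developed in
Section~\ref{sec:tools}, and Sections~\ref{sec:thm1}
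and~\ref{sec:thm2} contain the proofs themselves. In
Section~\ref{sec:family} we show that excluding triangles does
not help.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{2.1. Graphs.} All graphs are finite and, unless
stated otherwise, simple. For a set of vertices or a subgraph
$X$, we write $\delta(X)$ for the set of edges leaving $X$. A
cubic graph is $3$-connected if and only if it is
$3$-edge-connected. We call it \emph{colourable} if it has a
proper $3$-edge-colouring. The Petersen graph is denoted by
$Pg$.

\medskip

\noindent\textbf{2.2. Substitutions.} Let $G$ and $H$ be
disjoint cubic graphs, let $u\in V(G)$ and $v\in V(H)$, and fix
a bijection between $\delta(u)$ and $\delta(v)$. Delete $u$ and
$v$, and for any two corresponding edges $uu'$ and $vv'$ add the
edge $u'v'$. We say that the resulting cubic graph arises from
$G$ by \emph{substituting $H-v$ for $u$}. The new edge $u'v'$ is
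identified with both $uu'$ and $vv'$. Substituting $K_4-v$ for
$u$ is called \emph{truncating} $u$.

The following facts are standard.

\begin{lemma}\label{lem:subst}
Let $K$ arise from $G$ by substituting $H-v$ for $u$.
\begin{enumerate}[{\rm (i)}]
\item If $G$ and $H$ are $3$-connected, then so is $K$.
\item $K$ is colourable if and only if both $G$ and $H$ are.
\item Every triangle of $K$ lies in $G-u$ or in $H-v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $G-u$ and $H-v$ are $2$-connected. An edge
cut of $K$ that splits both of them thus has at least four
edges, and any other edge cut of $K$ is an edge cut of $G$ or of
$H$. For (ii), note that $G-u$ has odd order, so every colour
class of $K$ contains one of the three new edges. Statement
(iii) holds because the new edges are independent.
\end{proof}

\noindent\textbf{2.3. Perfect matchings and joins.} A
\emph{join} of a cubic graph is a set $J$ of edges such that
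every vertex is incident with one or three edges of $J$. This
number is the \emph{degree} of the vertex in $J$. If $M$ is a
perfect matching and $X$ is a set of an odd number of vertices,
then $|M\cap\delta(X)|$ is odd. Hence, if $K$ arises from $G$ by
substitutions and $M$ is a perfect matching of $K$, then
$M\cap E(G)$ is a join of $G$. We call it the \emph{trace} of
$M$ on $G$.

Besides Petersen's theorem that every bridgeless cubic graph has
a $2$-factor, we need two results from \cite{KKN} and \cite{H}.

\begin{theorem}\label{thm:KKN}
{\rm (Kaiser, Kr\'al', and Norine, 2006)} Every bridgeless cubic
graph has two perfect matchings whose union contains at least
$3/5$ of its edges.
\end{theorem}

\begin{theorem}\label{thm:Holyer}
{\rm (Holyer, 1981)} It is NP-complete to decide whether a cubic
graph is colourable.
\end{theorem}

Theorem~\ref{thm:Holyer} remains valid for $3$-connected cubic
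graphs, by the following routine reduction. A cubic graph with a
bridge is not colourable and can be replaced with $Pg$. A
bridgeless one is split into its components, and then repeatedly
along $2$-edge-cuts, each cut being replaced with one new edge
on either side (parallel edges are allowed here). The original
graph is colourable if and only if all the resulting
$3$-edge-connected pieces are. Pieces with two vertices are
colourable and can be discarded. The others are simple, and
Lemma~\ref{lem:subst} lets us combine them, starting from $K_4$,
into a single $3$-connected cubic graph.

\section{Residue of a pair of perfect matchings}
\label{sec:residue}

\noindent By a \emph{pair} in a cubic graph $G$ we mean a pair
$(M_1,M_2)$ of perfect matchings of $G$, possibly equal. An edge
is \emph{covered} if it belongs to $M_1\cup M_2$, and a vertex
is \emph{singular} if it is incident with an edge of
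$M_1\cap M_2$. Singular vertices have degree $2$ in the residue,
and all other vertices have degree $1$. The components of the
residue are therefore paths and circuits, and a component has
four or more vertices, or is a triangle, exactly when it
contains two adjacent singular vertices. This gives the
following description of the pairs required by~(C).

\begin{proposition}\label{prop:induced}
The residue of $(M_1,M_2)$ consists of paths with two or three
vertices if and only if $M_1\cap M_2$ is an induced matching,
that is, no edge of $G$ joins the ends of two distinct edges of
$M_1\cap M_2$.
\end{proposition}

For a bridgeless cubic graph $G$, let $\lambda(G)$ be the least
integer $\ell$ such that, for some pair in $G$, every component
of the residue has at most $\ell$ vertices. Thus $\lambda(G)=2$
if and only if $G$ is colourable, and $\lambda(G)\le 3$ whenever
$G$ satisfies (C).

\begin{example}
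Any two distinct perfect matchings of $Pg$ have exactly one
common edge. Their residue consists of two paths on three
vertices and two paths on two vertices, so $\lambda(Pg)=3$.
\end{example}

The next bound is the one against which Theorem~\ref{thm:1}
should be measured.

\begin{proposition}\label{prop:upper}
If $G$ is a bridgeless cubic graph of order $n$, then
$\lambda(G)\le n/5+2$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:KKN} yields a pair with
$|M_1\cup M_2|\ge 9n/10$. Since $|M_1|+|M_2|=n$, we get
$|M_1\cap M_2|\le n/10$, so at most $n/5$ vertices are singular.
Each component of the residue has at most two vertices that are
not singular.
\end{proof}

\section{Tools}\label{sec:tools}

\noindent The goal of this section is a subgraph with three
outgoing edges, one of which cannot be left uncovered without
creating a long path in the residue. It is assembled from
ladders, which supply the long paths, and from the Petersen
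graph, which forces two matchings to agree on one of the
ladders.

A \emph{$k$-ladder} in a cubic graph is an induced subgraph $L$
with vertices $a_1,\ldots,a_k$ and $b_1,\ldots,b_k$, whose edges
are the \emph{rungs} $a_ib_i$ for $1\le i\le k$ and the members
of the sets
\[
E_i=\{a_ia_{i+1},\,b_ib_{i+1}\},\qquad 1\le i<k.
\]
The four edges of $\delta(L)$ are divided into a set $E_0$ of
two \emph{front edges}, at $a_1$ and $b_1$, and a set $E_k$ of
two \emph{rear edges}, at $a_k$ and $b_k$. We require that no
vertex outside $L$ is incident with both a front edge and a rear
edge. Each of $E_0,\ldots,E_k$ has one edge on the
\emph{$a$-side} and one on the \emph{$b$-side}. A pair
\emph{freezes} $L$ if
\[
M_1\cap E_0=M_2\cap E_0\quad\text{and}\quad |M_1\cap E_0|=1.
\]

\begin{lemma}\label{lem:ladder}
Let $L$ be a $k$-ladder in a cubic graph.
\begin{enumerate}[{\rm (i)}]
\item If a perfect matching $M$ contains exactly one front edge
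    of $L$, then it contains no rung and exactly one edge of
    each of $E_0,\ldots,E_k$, taken alternately from the two
    sides.
\item If a pair freezes $L$, then its residue contains a path on
    $2k+2$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $M$ contains exactly one edge of $E_{i-1}$, say the
one at $a_i$. Then $M$ contains neither the rung $a_ib_i$ nor
the edge of $E_i$ at $a_i$, and it must match $b_i$ by the other
edge of $E_i$. Statement (i) follows by induction.

If a pair freezes $L$, then by (i) its two matchings agree on
all edges incident with vertices of $L$. The residue contains
all $k$ rungs and one edge of each of $E_0,\ldots,E_k$, taken
alternately from the two sides. These $2k+1$ edges form a path,
because the outer ends of the first and the last of them are
distinct.
\end{proof}

Ladders can be produced by repeated truncation. Let $e$ and $f$
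be two edges at a vertex $x$. Truncate $x$ and name the vertices
of the new triangle $a_1$, $b_1$, and $x$, so that $e$ ends at
$a_1$ and $f$ ends at $b_1$. Repeat this with $a_1x$ and $b_1x$
in the roles of $e$ and $f$, and continue until $k$ truncations
have been made. The result contains a $k$-ladder with front
edges $e$ and $f$, both of whose rear edges end at $x$. We say
that this ladder has been \emph{inserted at $x$ across $e$ and
$f$}. Note that a ladder remains a ladder after any substitution
for a vertex outside it.

\medskip

We now turn to the Petersen graph, which we describe as follows.
Take the complete graph on four \emph{branch vertices}
$v_1,v_2,v_3,v_4$, subdivide each edge $v_iv_j$ with a vertex
$w_{ij}=w_{ji}$, and add the edges
\[
w_{12}w_{34},\qquad w_{13}w_{24},\qquad w_{14}w_{23}.
\]
Deleting these three edges leaves a bipartite graph. In the
terminology of \cite{KMNS} they are the \emph{surplus edges}. We
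write $s=w_{12}w_{34}$, and we call a join of $Pg$
\emph{admissible} if every branch vertex has degree $1$ in it.

\begin{lemma}\label{lem:count}
If an admissible join of $Pg$ has $t$ vertices of degree $3$,
then it contains exactly $t+1$ surplus edges.
\end{lemma}

\begin{proof}
Let the join contain $\sigma$ surplus edges. The degrees of the
six vertices $w_{ij}$ sum to $6+2t$. The four edges of the join
at the branch vertices contribute $1$ each to this sum, and each
surplus edge contributes $2$. Hence $6+2t=4+2\sigma$.
\end{proof}

\begin{proposition}\label{prop:joins}
Let $J_1$ and $J_2$ be admissible joins of $Pg$, neither of
which contains $s$. Then there exist a vertex $w$ and an edge
$e$ with
\[
J_1\cap\delta(w)=J_2\cap\delta(w)=\{e\}
\]
such that either $w$ is an end of $s$, or $e$ is a surplus edge
different from $s$.
\end{proposition}

\begin{proof}
Both ends of $s$ have degree $1$ in both joins. If the joins use
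the same edge at one of them, we are done. Otherwise we can
write $\{1,2\}=\{i,i'\}$ and $\{3,4\}=\{j,j'\}$ in such a way
that
\[
v_iw_{12},\ v_jw_{34}\in J_1
\qquad\text{and}\qquad
v_{i'}w_{12},\ v_{j'}w_{34}\in J_2.
\]
Put $x=w_{ij}$ and $y=w_{i'j'}$, so that $xy$ is a surplus edge
different from $s$. As $J_1$ is admissible, it contains neither
$xv_i$ nor $xv_j$. Therefore $J_1\cap\delta(x)=\{xy\}$, and
symmetrically $J_2\cap\delta(y)=\{xy\}$. If $x$ has degree $1$
in $J_2$, we take $w=x$ and $e=xy$. If $y$ has degree $1$ in
$J_1$, we take $w=y$ and $e=xy$.

It remains to consider the case where $y$ has degree $3$ in
$J_1$ and $x$ has degree $3$ in $J_2$. Each of the joins avoids
$s$, and so contains at most two surplus edges. By
Lemma~\ref{lem:count}, each contains exactly two and has no
further vertex of degree $3$. Consequently, the third surplus
edge $w_{ij'}w_{i'j}$ lies in both joins, and its ends have
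degree $1$ in both. We take this edge for $e$ and either of its
ends for $w$.
\end{proof}

Let $P_k$ be the graph obtained from $Pg$ by inserting a
$k$-ladder $L_{ij}$ at each of the six vertices $w_{ij}$, as
follows.
\begin{itemize}
\item At $w_{12}$ and $w_{34}$ the ladder is inserted across the
    two edges different from $s$.
\item At each of $w_{13}$, $w_{24}$, $w_{14}$, and $w_{23}$ it
    is inserted across the surplus edge and one of the other two
    edges, chosen arbitrarily.
\end{itemize}
The graph $P_k$ has $12k+10$ vertices, and it is $3$-connected
by Lemma~\ref{lem:subst}. The edge $s$ still joins $w_{12}$ to
$w_{34}$, and the other two edges at $w_{12}$ are the rear edges
of $L_{12}$. Set
\[
Q_k=P_k-w_{12}.
\]
This graph has $12k+9$ vertices and contains all six ladders. If
a cubic graph contains a copy $Q$ of $Q_k$ as an induced
subgraph, then $\delta(Q)$ consists of three edges. The one at
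$w_{34}$, which corresponds to $s$, is the \emph{special edge}
of $Q$.

\begin{theorem}\label{thm:forcing}
Let $G$ be a cubic graph containing a copy $Q$ of $Q_k$ as an
induced subgraph. Every pair in $G$ that leaves the special edge
of $Q$ uncovered freezes one of the six $k$-ladders of $Q$.
\end{theorem}

\begin{proof}
Let $(M_1,M_2)$ be such a pair. Since $Q$ has odd order, each
$M_i$ contains an odd number of edges of $\delta(Q)$, and hence
exactly one. After contracting $G-V(Q)$ to the vertex $w_{12}$,
we can thus regard $M_1$ and $M_2$ as perfect matchings of $P_k$
that avoid $s$. Let $J_1$ and $J_2$ be their traces on $Pg$.
These joins avoid $s$, and they are admissible because nothing
has been substituted for the branch vertices.

Take $w$ and $e$ from Proposition~\ref{prop:joins}. If $w$ is an
end of $s$, then $e\ne s$, and otherwise $e$ is the surplus edge
at $w$. In both cases $e$ is a front edge of the ladder inserted
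at $w$. The other front edge of this ladder is another edge of
$Pg$ at $w$, so it lies in neither $J_1$ nor $J_2$. Hence the
ladder is frozen.
\end{proof}

For Theorem~\ref{thm:2} we also need to know that $Q_k$ causes
no harm when its special edge is covered.

\begin{proposition}\label{prop:good}
Let $g$ be either of the two edges of $P_k$ at $w_{12}$
different from $s$. Then $P_k$ has perfect matchings $N_1$ and
$N_2$ such that $s\in N_1$, $g\in N_2$, and $|N_1\cap N_2|=1$.
\end{proposition}

\begin{proof}
Consider the following three joins of $Pg$:
\begin{align*}
J&=\{s,\ v_3w_{34},\ v_4w_{34},\ w_{13}w_{24},\ v_1w_{14},\
v_2w_{23}\},\\
J'&=\{v_1w_{12},\ v_4w_{34},\ w_{14}w_{23},\ v_3w_{13},\
v_2w_{24}\},\\
J''&=\{v_2w_{12},\ v_3w_{34},\ w_{14}w_{23},\ v_1w_{13},\
v_4w_{24}\}.
\end{align*}
The only vertex of degree $3$ in $J$ is $w_{34}$, while $J'$ and
$J''$ are perfect matchings. Moreover,
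$J\cap J'=\{v_4w_{34}\}$ and $J\cap J''=\{v_3w_{34}\}$.

If a join has degree $1$ at a vertex that is being truncated, we
extend it by the edge of the new triangle opposite to the edge
it uses there. Two joins that use different edges at the vertex
receive different edges of the triangle, and they again use
different edges at each of its three vertices. By this rule,
$J'$ and $J''$ extend to perfect matchings $N'$ and $N''$ of
$P_k$. We extend $J$ by the same rule at every vertex $w_{ij}$
other than $w_{34}$. At $w_{34}$ the join $J$ contains $s$ and
both front edges of $L_{34}$, and we add all rungs of $L_{34}$
except the first. This yields a perfect matching $N_1$ of $P_k$
containing $s$.

By Lemma~\ref{lem:ladder}~(i), neither $N'$ nor $N''$ contains a
rung of $L_{34}$. At the other five vertices $w_{ij}$, the edge
used by $J$ differs from those used by $J'$ and $J''$. Hence the
extensions have created no new common edge, and
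$|N_1\cap N'|=|N_1\cap N''|=1$. Finally, $N'$ and $N''$ contain
different front edges of $L_{12}$, and so, by
Lemma~\ref{lem:ladder}~(i), different rear edges. One of them
contains $g$, and we take it for $N_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:thm1}

\noindent Two perfect matchings cannot cover all three edges at
a vertex. It is therefore enough to let three special edges
meet.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take $K_{3,3}$ with parts $\{c_1,c_2,c_3\}$ and
$\{q_1,q_2,q_3\}$. For each $i\in\{1,2,3\}$, substitute a copy
of $Q_k$ for $q_i$ so that $c_1q_i$ becomes its special edge.
Denote the resulting cubic graph by $G_k$. It is $3$-connected
by Lemma~\ref{lem:subst}, and its order is
\[
3+3(12k+9)=36k+30.
\]

Every pair in $G_k$ leaves some edge at $c_1$ uncovered, and
this edge is the special edge of a copy of $Q_k$. By
Theorem~\ref{thm:forcing} the pair freezes a $k$-ladder. By
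Lemma~\ref{lem:ladder}~(ii) its residue contains a path on
$2k+2$ vertices.
\end{proof}

\begin{remark}
The graph $G_1$ has $66$ vertices and violates (C). For
$n=36k+30$, Theorem~\ref{thm:1} and
Proposition~\ref{prop:upper} show that the largest value of
$\lambda$ on $3$-connected cubic graphs of order $n$ lies
between $(n+6)/18$ and $n/5+2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}

\noindent We transform a $3$-connected cubic graph $H$ into a
graph $H_k$ in which short paths can be achieved exactly when
$H$ is colourable. Each vertex of $H$ is replaced with a
subgraph built on $K_{3,3}$. Its bipartite structure prevents a
perfect matching from using all three outgoing edges; see
\cite[Section~3]{MMSW} for a similar use of this familiar
device.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $H$ be a $3$-connected cubic graph of order $m$, and let
$k\ge1$. Choose a $2$-factor of $H$ and orient each of its
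circuits cyclically. At every vertex $v$, label the incident
edges $d_1(v)$, $d_2(v)$, and $d_3(v)$ so that $d_3(v)$ is the
edge of the $2$-factor directed out of $v$. Then every edge of
$H$ has an end $v$ at which it is labelled $d_1(v)$ or $d_2(v)$.

Let $K_{3,3}$ have parts $\{c_1,c_2,c_3\}$ and $\{z,q_1,q_2\}$.
Form $H^+$ by substituting a copy of $K_{3,3}-z$ for each vertex
$v$ of $H$, so that $d_i(v)$ ends at $c_i$ for $i\in\{1,2,3\}$.
Then form $H_k$ by substituting, in every copy and for
$i\in\{1,2\}$, a copy of $Q_k$ for $q_i$, so that $c_iq_i$
becomes its special edge. Let $W_v$ be the subgraph of $H_k$
that has replaced $v$. By Lemma~\ref{lem:subst}, $H_k$ is a
$3$-connected cubic graph, and its order is $n=(24k+21)m$.

\medskip\noindent
Claim 1. \emph{The trace on $H$ of every perfect matching of
$H_k$ is a perfect matching.}

\medskip\noindent
\emph{Proof of Claim 1.} Fix a vertex $v$ of $H$. The vertices
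$c_1,c_2,c_3$ of $W_v$ are independent, so a perfect matching
has exactly three edges incident with them. At least one of
these edges enters each of the two copies of $Q_k$ in $W_v$,
since these have odd order. Thus at most one of them belongs to
$\delta(W_v)$. As the trace is a join, exactly one does.

\medskip\noindent
Claim 2. \emph{If $H$ is not colourable, then the residue of
every pair in $H_k$ contains a path on $2k+2$ vertices.}

\medskip\noindent
\emph{Proof of Claim 2.} By Claim~1, the traces of the two
matchings are perfect matchings of $H$. They have a common edge,
for otherwise $H$ would be colourable. This edge equals $d_i(v)$
for some vertex $v$ and some $i\in\{1,2\}$. Both matchings then
use $d_i(v)$ at the vertex $c_i$ of $W_v$, so the special edge
incident with $c_i$ is uncovered. The claim follows from
Theorem~\ref{thm:forcing} and Lemma~\ref{lem:ladder}~(ii).

\medskip\noindent
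Claim 3. \emph{If $H$ is colourable, then $H_k$ has a pair whose
residue consists of paths with two or three vertices.}

\medskip\noindent
\emph{Proof of Claim 3.} Colour $H$ with colours $1$, $2$, and
$3$. We first extend the colouring to $H^+$ so that no edge
$c_1q_1$ or $c_2q_2$ receives colour $3$. Consider the copy of
$K_{3,3}$ belonging to a vertex $v$, with each $zc_i$ identified
with $d_i(v)$. Exactly one of the perfect matchings
\[
\{zc_1,\,q_1c_2,\,q_2c_3\},\qquad
\{zc_2,\,q_1c_3,\,q_2c_1\},\qquad
\{zc_3,\,q_1c_2,\,q_2c_1\}
\]
contains the edge at $z$ coloured $3$, and none of them contains
$c_1q_1$ or $c_2q_2$. Give colour $3$ to all edges of that
matching. Its complement is a circuit of length~$6$, and the
colours $1$ and $2$ present at $z$ extend alternately around it.

Take the colour classes $1$ and $2$ of $H^+$. At each vertex
$q_i$, one of them contains the edge that becomes special in
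$H_k$, and the other contains a different edge. By
Proposition~\ref{prop:good}, with the roles of $N_1$ and $N_2$
exchanged if necessary, they extend through the corresponding
copy of $Q_k$ with exactly one common edge. This edge lies
inside the copy, because $N_1$ and $N_2$ differ at $w_{12}$. We
obtain a pair in $H_k$ with one common edge in each copy of
$Q_k$ and no other common edge. No edge of $H_k$ joins two
different copies of $Q_k$, so the common edges form an induced
matching, and Proposition~\ref{prop:induced} applies.

\medskip

It remains to choose $k$. Fix an integer $t$ with
$(t+1)\varepsilon\ge 4$ and put $k=m^t$. Then $H_k$ can be
constructed from $H$ in polynomial time, and $n\le 45m^{t+1}$.
Since $m\ge4$, we have
\[
n^{1-\varepsilon}\le 45\,m^{(t+1)(1-\varepsilon)}
\le 45\,m^{t-3}<m^t<2k+2,
\]
and also $2k+2>3$. By Claims~2 and~3, the graph $H_k$ falls
under case (i) of the theorem if $H$ is colourable, and under
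case (ii) if it is not. Deciding which of these holds for a
$3$-connected cubic graph $H$ is NP-hard by
Theorem~\ref{thm:Holyer} and the reduction that follows it.
\end{proof}

\begin{remark}
Taking $k$ constant in this proof shows that, for every fixed
$\ell\ge3$, deciding whether a $3$-connected cubic graph $G$ has
$\lambda(G)\le\ell$ is NP-complete. Claim~2 also shows that
every $3$-connected cubic graph which is not colourable is a
contraction of $3$-connected cubic graphs with arbitrarily large
$\lambda$.
\end{remark}

\section{Family of triangle-free counterexamples}
\label{sec:family}

\noindent The graphs $G_k$ contain triangles, but these play no
essential role. By Lemma~\ref{lem:subst}~(iii), the graph $P_k$
has exactly six triangles, each formed by a vertex $w_{ij}$ and
the last rung of $L_{ij}$. The same lemma then shows that every
triangle of $G_k$ passes through one of the fifteen copies of
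the vertices $w_{ij}\ne w_{12}$. Substitute $K_{3,3}-z$ for each
of these fifteen vertices, and call the result $G_k'$. This is a
triangle-free $3$-connected cubic graph of order $36k+90$.

Consider a perfect matching of $G_k'$. In each new copy of
$K_{3,3}-z$ it matches $q_1$ and $q_2$ to two of the vertices
$c_1,c_2,c_3$, and so it contains exactly one edge leaving the
copy. Hence its trace on $G_k$ is a perfect matching. By the
proof of Theorem~\ref{thm:1}, the traces of any pair in $G_k'$
freeze a $k$-ladder of $G_k$. This ladder is also a $k$-ladder
of $G_k'$, with the same front edges, and it is frozen by the
original pair. Lemma~\ref{lem:ladder}~(ii) now gives a path on
$2k+2$ vertices in the residue. Thus $\lambda$ can grow linearly
with the order even for triangle-free $3$-connected cubic
graphs.

Cycle-separating $3$-edge-cuts, in contrast, are used throughout
our constructions. It remains open whether (C) holds for
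cyclically $4$-edge-connected cubic graphs, and even whether
$\lambda$ is bounded on this class.

\begin{thebibliography}{99}

\bibitem{FR} G. Fan and A. Raspaud, \emph{Fulkerson's conjecture
and circuit covers}, J. Combin. Theory Ser. B 61 (1994),
133--138.

\bibitem{F} D. R. Fulkerson, \emph{Blocking and anti-blocking
pairs of polyhedra}, Math. Programming 1 (1971), 168--194.

\bibitem{H} I. Holyer, \emph{The NP-completeness of
edge-coloring}, SIAM J. Comput. 10 (1981), 718--720.

\bibitem{JMS} L. Jin, G. Mazzuoccolo, and E. Steffen,
\emph{Cores, joins and the Fano-flow conjectures}, Discuss.
Math. Graph Theory 38 (2018), 165--175.

\bibitem{KKN} T. Kaiser, D. Kr\'al', and S. Norine, \emph{Unions
of perfect matchings in cubic graphs}, in: Topics in Discrete
Mathematics, Algorithms Combin. 26, Springer, 2006, 225--230.

\bibitem{KMNS} J. Karab\'a\v s, E. M\'a\v cajov\'a, R. Nedela,
and M. \v Skoviera, \emph{Berge's conjecture for cubic graphs
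with small colouring defect}, arXiv:2210.13234.

\bibitem{KMZ1} F. Kardo\v s, E. M\'a\v cajov\'a, and J. P.
Zerafa, \emph{Disjoint odd circuits in a bridgeless cubic graph
can be quelled by a single perfect matching}, J. Combin. Theory
Ser. B 160 (2023), 1--14.

\bibitem{KMZ2} F. Kardo\v s, E. M\'a\v cajov\'a, and J. P.
Zerafa, \emph{Three-cuts are a charm: acyclicity in
$3$-connected cubic graphs}, Combinatorica 45 (2025),
Article~11.

\bibitem{MMSW} Y. Ma, D. Mattiolo, E. Steffen, and I. H. Wolf,
\emph{Pairwise disjoint perfect matchings in $r$-edge-connected
$r$-regular graphs}, arXiv:2206.10975.

\bibitem{Mazz} G. Mazzuoccolo, \emph{New conjectures on perfect
matchings in cubic graphs}, Electron. Notes Discrete Math. 40
(2013), 235--238.

\bibitem{R} R. Rizzi, \emph{Indecomposable $r$-graphs and some
other counterexamples}, J. Graph Theory 32 (1999), 1--15.

\end{thebibliography}

\end{document}
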